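\documentclass[12pt, a4paper, oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\numberwithin{lemma}{section}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title[Infinite groups isospectral to finite simple groups]{Infinite groups isospectral to finite simple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two periodic groups are isospectral if the same numbers occur as orders of their elements. Apart from a known list of exceptions, a finite group isospectral to a finite simple group $L$ is an almost simple group with socle $L$. We show that for almost every $L$ the finiteness assumption cannot be dropped. All but $O(\log x)$ of the nonabelian simple groups of order at most $x$ are isospectral to continuum many infinite finitely generated almost simple groups. This includes all sufficiently large groups of Lie type in odd characteristic other than $L_2(q)$.

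The proof rests on a general condition for a set of integers to be the set of element orders of a finitely generated group. In the last section we combine it with the inductive construction from a preprint of R.~Coulon. This reduces the possible exceptions to finitely many groups and finitely many series of bounded rank in characteristic~$2$, and gives infinite groups whose element orders are exactly $1,2,\dots,m$ for all large~$m$.
\end{abstract}

\maketitle

\section{Introduction}

For a periodic group $G$, let $\omega(G)$ be its spectrum, that is, the set of orders of its elements. Periodic groups with equal spectra are called isospectral. A spectrum contains all divisors of its members, and we call a nonempty set of positive integers with this property \emph{closed}. A group, finite or not, is almost simple if it has a nonabelian simple normal subgroup with trivial centralizer, and this subgroup is then its socle. We write $(a)_2$ for the $2$-part of a positive integer $a$ and $(a)_{2'}$ for its odd part.

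The problem of recognizing a finite nonabelian simple group $L$ by its spectrum among \emph{finite} groups has a history of forty years (see the survey \cite{Survey}), and its solution was recently completed by M.~Grechkoseeva, A.~Staroletov and A.~Vasil'ev \cite{GSV}. Unless $L$ belongs to an explicit list, a finite group $G$ isospectral to $L$ is almost simple with socle $L$. By a theorem of Grechkoseeva and Vasil'ev \cite{GV}, for every $L$ and every nonsolvable $G$, the quotient of $G$ by its solvable radical is a cyclic extension of a simple group. The characterization carries over to locally finite groups, while the case of arbitrary groups is explicitly left aside in \cite{GSV}.

Little is known about that case. The groups $L_2(2^m)$ are determined by their spectra among all groups \cite{ZM}, and so are several small groups, for example, $L_2(7)$ \cite{LK} and $Alt_7$ \cite{MJ}. On the other hand, V.~Mazurov, A.~Ol'shanskii and A.~Sozutov \cite{MOS} showed that some groups $L_2(q)$, with $q-1$ or $q+1$ divisible by a high power of $2$, are isospectral to groups that are not locally finite. As far as we know, these are the only such examples among finite simple groups. Our main result is that they represent the general rule.

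Let $\mathcal E$ consist of the following simple groups over fields of \emph{even} order $q$:
$$
L^\pm_{2^j+1}(q)\ \ (j\geqslant0),\qquad S_{2^j+2}(q)\ \ (j\geqslant1),\qquad O^\pm_{2^j+4}(q)\ \ (j\geqslant2),
$$
and the exceptional groups of Lie type other than $E_8(q)$. Here $L_d^+(q)=L_d(q)$ and $L_d^-(q)=U_d(q)$.

\begin{theorem}\label{t:simple}
There is a constant $c$ with the following property. Let $L$ be a finite nonabelian simple group with $|L|>c$, and suppose that none of the following holds:
\begin{enumerate}
\item $L\in\mathcal E$;
\item $L=L_2(q)$, where $q\equiv\varepsilon\pmod 4$, $\varepsilon=\pm1$ and $(q-\varepsilon)_{2'}\leqslant c$;
\item $L$ is $Alt_d$ or a classical group of dimension $d$ over a field of even order $q\leqslant cd$, and $2^j<d\leqslant 2^j+c$ for some $j$.
\end{enumerate}
Then there are continuum many pairwise nonisomorphic infinite finitely generated periodic groups $G$ with $\omega(G)=\omega(L)$. These groups can be chosen almost simple, with finite cyclic quotient by the socle.
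\end{theorem}

Items (i)--(iii) contain only $O(\log x)$ groups of order at most $x$, whereas the groups $L_2(p)$ alone give at least a constant times $x^{1/3}/\log x$ simple groups in this range. The class $\mathcal E$ cannot be removed from the statement, because it contains $L_2(2^m)$. Note also that the groups $G$ have the structure established in \cite{GV} for finite groups, so assuming this structure does not restore recognition.

The arithmetic of simple groups plays a small role in the proof. Theorem~\ref{t:simple} is derived from the following result, which applies to any finite group, and also to sets that are not spectra of finite groups at all.

\begin{theorem}\label{t:main}
There is a constant $n_0$ with the following property. Let $\omega$ be a closed set containing a largest power of $2$, say $2^k$, and suppose that $2^kn\in\omega$ for some odd $n\geqslant n_0$.
\begin{enumerate}
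\item There are continuum many pairwise nonisomorphic infinite finitely generated periodic groups $G$ with $\omega(G)=\omega$.
\item If some member of $\omega$ does not divide $2^kn$, then these groups can be chosen almost simple, with finite cyclic quotient by the socle.
\end{enumerate}
\end{theorem}

For sets of odd numbers, Theorem \ref{t:main} is essentially known from the work of S.~Adian \cite{Ad} and A.~Ol'shanskii \cite{Ol}. The difficulty comes from involutions. The theory of odd exponent requires the groups being combined to have none. The theories of even exponent \cite{Iv94,Lys,Cou} require the exponent to be divisible by a certain power of $2$, which a given spectrum need not contain. We take a periodic product of groups without involutions and let a cyclic $2$-group permute the factors. Extending a Burnside group by a permutation of its generators is a familiar device. The point here is that the stabilizers of the factors can be prescribed independently, and this gives exact control over the elements of even order.

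The large groups in items (ii) and (iii) of Theorem \ref{t:simple} have $2$-elements of large order, so for them, as in \cite{MOS}, a theory of even exponent is available. We use the inductive construction from R.~Coulon's preprint \cite{Cou}, in the form stated as Theorem~A in Section \ref{s:even}. The next theorem and its corollary depend on this input. Theorems \ref{t:simple} and \ref{t:main} do not.

\begin{theorem}\label{t:even}
There is a power $n_1$ of $2$ such that every finite closed set containing $n_1$ is the spectrum of an infinite finitely generated periodic group.
\end{theorem}

As for finite groups, the prime graph $GK(G)$ of a periodic group $G$ has the primes in $\omega(G)$ as vertices, with distinct $r$ and $s$ adjacent when $rs\in\omega(G)$.

\begin{corollary}\leavevmode
\begin{enumerate}
\item Apart from finitely many groups and the groups in $\mathcal E$ of rank below an absolute bound, every finite nonabelian simple group is isospectral to an infinite finitely generated group.
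\item For every sufficiently large $m$, the set $\{1,2,\dots,m\}$ is the spectrum of an infinite finitely generated periodic group.
\item Every nonempty finite graph whose vertices are distinct primes is the prime graph of an infinite finitely generated group of finite exponent.
\end{enumerate}
\end{corollary}

Part (ii) gives a negative answer to W.~Shi's question whether every group with spectrum $\{1,2,\dots,m\}$ is locally finite \cite[Problem 13.64]{Kou}. Finite groups with this spectrum exist only for $m\leqslant 8$ \cite{BS}. We do not settle the series of small rank in $\mathcal E$, such as the Suzuki groups.

\section{Proofs of Theorems \ref{t:simple} and \ref{t:main}}\label{s:proof}

We first collect three known results on groups of large odd exponent. Fix $n_0$ so large that all three hold for every odd $n\geqslant n_0$. We write $\mathbb Z_m$ for a cyclic group of order $m$, and $N^n$ for the subgroup generated by the $n$th powers of the elements of a group $N$.

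\begin{lemma}\label{l:product}
Let $n\geqslant n_0$ be odd and let $F$ be the free product of nontrivial groups $A_i$, $i\in I$, without involutions, where $|I|\geqslant2$. Then $F$ has a quotient $N$, called the $n$-periodic product of the groups $A_i$, with the following properties.
\begin{enumerate}
\item Each $A_i$ embeds in $N$, and every element of $N$ either has order dividing $n$ or is conjugate to an element of some $A_i$.
\item Every automorphism of $F$ that permutes the groups $A_i$ induces an automorphism of $N$.
\item If $h\in N$ and $A_i^h\cap A_{i'}\neq1$, then $i=i'$ and $h\in A_i$.
\item Every nontrivial normal subgroup of $N$ contains $N^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
The product and property (i) are due to Adian \cite{Ad}. By \cite{Iv95} (see also \cite{AA15}), the kernel of $F\to N$ is the only normal subgroup of $F$ that is the normal closure of a set of $n$th powers and has a quotient satisfying (i). This gives (ii). For (iii), see \cite[\S\S\,34, 36]{Ol}, where the product is constructed by a graded presentation. Property (iv) is proved in \cite{AA14}.
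\end{proof}

\begin{lemma}\label{l:embed}
Let $n\geqslant n_0$ be odd, and let $\mathcal B$ be a finite or countable family of at least two nontrivial finite or countable groups without involutions. Then there is a $2$-generated simple group $T$ containing a copy of each group in $\mathcal B$ such that every proper subgroup of $T$ is either cyclic of order dividing $n$ or conjugate to a subgroup of one of these copies.
\end{lemma}

\begin{proof}
See \cite[Theorem 35.1]{Ol}.
\end{proof}

\begin{lemma}\label{l:continuum}
For every odd $n\geqslant n_0$, there are continuum many pairwise nonisomorphic infinite $2$-generated groups of exponent dividing $n$.
\end{lemma}

\begin{proof}
See \cite{At}.
\end{proof}

For a finite group $L$, let $e(L)$ be the exponent of a Sylow $2$-subgroup of $L$, and let $\nu(L)$ be the largest odd number $n$ such that $e(L)n\in\omega(L)$. Thus Theorem \ref{t:main} applies to $\omega(L)$ exactly when $\nu(L)\geqslant n_0$. The next three lemmas bound $\nu(L)$ from below for simple groups.

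\begin{lemma}\label{l:odd}
As $L$ runs over the simple groups of Lie type in odd characteristic other than the groups $L_2(q)$, the number $\nu(L)$ tends to infinity with $|L|$.
\end{lemma}

\begin{proof}
If $L={}^2G_2(q)$, then $e(L)=2$ and $L$ contains $\mathbb Z_2\times L_2(q)$. Since $(q-1)/2$ is odd, we get $\nu(L)\geqslant(q-1)/2$.

In the other cases $L=\mathbf G_\sigma/Z$, where $\mathbf G$ is a simply connected simple algebraic group of rank $r\geqslant2$, $\sigma$ is a Frobenius endomorphism associated with a field of odd order $q$, and $Z=Z(\mathbf G_\sigma)$. We have $|Z|\leqslant r+1$, and every prime divisor of $|Z|$ divides $q^2-1$.

An element of $L$ of order $e(L)$ is semisimple, so it lies in $T/Z$, where $T=\mathbf T_\sigma$ for some $\sigma$-stable maximal torus $\mathbf T$. Since $T$ is abelian,
\begin{equation}\label{e:torus}
\nu(L)\geqslant(\exp(T/Z))_{2'}.
\end{equation}
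On the cocharacter lattice $Y$ of $\mathbf T$, the map $\sigma$ acts as $qw$ for some automorphism $w$ of finite order $o$, and $T\simeq Y/(qw-1)Y$ (see \cite[Sections 3.2 and 3.3]{Car}). Hence $T$ is generated by $r$ elements and its exponent divides $q^o-1$. Also $|T|=f(q)$, where $f$ is the characteristic polynomial of $w$. The polynomial $f$ is a product of cyclotomic polynomials $\Phi_i$, and $o$ is the least common multiple of their indices.

Suppose that $r\geqslant13$. Then $L$ is classical, and a Levi subgroup of $\mathbf G_\sigma$ contains $SL_l(q)$ with $l=\lceil r/2\rceil$. The subgroup $SL_{l-1}(q)$ of this group meets $Z$ trivially and contains a copy of $GL_{l-2}(q)$. Let $b$ be the largest power of $2$ not exceeding $l-2$. Then $b\geqslant4$, $b>r/4-1$ and $q^b-1\in\omega(L)$. Therefore
$$
(q^b-1)_2\leqslant e(L)\leqslant(q^o-1)_2=(q^{(o)_2}-1)_2,
$$
which forces $b$ to divide $o$. So $f$ has a factor $\Phi_i$ with $i$ divisible by $b$. By Zsigmondy's theorem, there is a prime $s$ modulo which $q$ has order $i$. This prime is odd, exceeds $i$, and divides $|T|$ but not $|Z|$. By \eqref{e:torus}, we have $\nu(L)>r/4-1$.

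It remains to prove that $\nu(L)$ tends to infinity with $q$ when $r$ is fixed. Suppose that $f$ is divisible by $\Phi_1\Phi_2$ or by some $\Phi_i$ with $i\geqslant3$. One of the numbers $q\pm1$ is twice an odd number, and for $i\geqslant3$ the number $\Phi_i(q)$ exceeds $q-1$ and is not divisible by $4$. Hence $(|T|)_{2'}\geqslant(q-1)/2$, and \eqref{e:torus} gives $\nu(L)^r\geqslant(q-1)/(2r+2)$.

Otherwise $w=\pm1$, the exponent of $T$ is $q\mp1$, and so $e(L)$ divides $(q^2-1)/2$. As $r\geqslant2$, the group $L$ has a section isomorphic to $L_3^\varepsilon(q)$ or $S_4(q)$. Accordingly, $\omega(L)$ contains $(q^2-1)/(3,q-\varepsilon)$ or $(q^2-1)/2$. This number is a multiple of $e(L)$ with odd part at least $(q-1)/6$, so $\nu(L)\geqslant(q-1)/6$.
\end{proof}

\begin{lemma}\label{l:two}
Let $q$ be even.
\begin{enumerate}
\item Let $L$ be one of the simple groups $L_d^\varepsilon(q)$, $S_d(q)$ with $d\geqslant4$, and $O_d^\varepsilon(q)$ with $d\geqslant8$, and put $\delta=1$, $2$ and $4$ respectively. Write $d=2^j+\delta+h$, where $h\geqslant0$ and $j$ is as large as possible. Then $e(L)=2^{j+1}\geqslant d-2$. If $h=1$, then $\nu(L)\geqslant(q-1)/d$, and if $h\geqslant2$, then $\nu(L)\geqslant q^{h/2}/2$.
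\item If $L=E_8(q)$, then $\nu(L)\geqslant q+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the groups occurring in this proof, the exponent of a Sylow $2$-subgroup is the least power of $2$ that is not smaller than the Coxeter number of the underlying root system (see \cite{Tes}).

(i) The Coxeter number is $d$, $d$ and $d-2$ respectively. In the last two cases $d$ and $h$ are even. By the choice of $j$, the Coxeter number is greater than $2^j$ and at most $2^{j+1}$, and the same is true with $d-h$ in place of $d$. Thus $e(L)=2^{j+1}$, and a group of the same kind in dimension $d-h$ contains an element $u$ of this order.

If $h=1$, then $L=L_d^\varepsilon(q)$. The element $u\in SL_{d-1}^\varepsilon(q)$ commutes with the matrix $\diag(\lambda,\dots,\lambda,\lambda^{1-d})$, where $\lambda$ has order $q-\varepsilon$. The image of this matrix in $L$ has odd order $(q-\varepsilon)/(d,q-\varepsilon)\geqslant(q-1)/d$.

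Let $h\geqslant2$. Consider the subgroup $SL^\varepsilon_{d-h}(q)\times SL^\varepsilon_h(q)$, $Sp_{d-h}(q)\times Sp_h(q)$ or $\Omega^{-\varepsilon}_{d-h}(q)\times\Omega^-_h(q)$ of the corresponding matrix group, with $u$ in the first factor. The second factor contains no nontrivial scalar matrix of size $d$. It has an element of order $(q^h-\varepsilon^h)/(q-\varepsilon)\geqslant q^{h-1}/2$ in the first case, and of order $q^{h/2}+1$ in the others. These orders are odd and at least $q^{h/2}/2$.

(ii) The Coxeter numbers of $E_7$ and $E_8$ are $18$ and $30$, so $e(E_7(q))=e(E_8(q))=32$. Since $E_8(q)$ contains $E_7(q)\times L_2(q)$, it has an element of order $32(q+1)$.
\end{proof}

\begin{lemma}\label{l:alt}
Let $L=Alt_d$, where $d\geqslant5$, and let $j$ be the largest integer with $2^j+2\leqslant d$. Then $e(L)=2^j\geqslant(d-1)/2$ and $\nu(L)\geqslant d-2^j-3$.
\end{lemma}

\begin{proof}
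An even permutation of order $2^a>1$ has a cycle of length $2^a$ and another cycle of even length, so $e(L)=2^j$. A product of disjoint cycles of lengths $2^j$ and $2$ commutes with every cycle of odd length on the remaining $d-2^j-2$ points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $X$ be one of the groups from Lemma \ref{l:continuum}. We construct a finitely generated group $G$ that has the required properties and contains $X$. This suffices: $G$ is then infinite, and since a countable group has only countably many $2$-generated subgroups, varying $X$ produces continuum many isomorphism types of $G$.

If every member of $\omega$ divides $2^kn$, we take $G=X\times\mathbb Z_{2^kn}$. Assume from now on that this is not the case. For $0\leqslant j\leqslant k$, put
$$
\omega_j=\{m\mid m\text{ is odd and }2^jm\in\omega\}.
$$
These sets are closed, and $\omega_0\supseteq\omega_1\supseteq\dots\supseteq\omega_k\ni n$. Let $J$ be the set of those $j$ for which some member of $\omega_j$ does not divide $n$. By our assumption, $0\in J$.

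For $j\in J$, let $T_j$ be the simple group given by Lemma \ref{l:embed} for the family consisting of $X$ and all $\mathbb Z_m$ with $1<m\in\omega_j$. Since $T_j$ is infinite and simple, all its cyclic subgroups are proper. It follows that $T_j$ is periodic and $\omega(T_j)=\omega_j$. In particular, $T_j$ has no involutions. Also $T_j^n\neq1$ by the definition of $J$, and therefore $T_j^n=T_j$.

Let $Q$ be a cyclic group of order $2^k$, and let $Q_j$ be its subgroup of order $2^j$. Consider the finite $Q$-set
$$
I=\{*\}\ \sqcup\ \bigsqcup_{j\in J}Q/Q_j,
$$
where $*$ is a fixed point. Denote the stabilizer of $i\in I$ by $Q(i)$. Put $A_*=\mathbb Z_n$, and for $i\in Q/Q_j$, let $A_i$ be a copy of $T_j$. An element $u\in Q$ acts on the free product of the groups $A_i$ by mapping $A_i$ identically onto the copy $A_{iu}$. By Lemma \ref{l:product}(ii), this defines an action of $Q$ on the $n$-periodic product $N$ of the groups $A_i$. We set
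$$
G=N\rtimes Q.
$$
The group $G$ is finitely generated and contains $X$. It also contains the subgroups $A_i\times Q(i)$, because $Q(i)$ centralizes $A_i$.

We claim that
\begin{equation}\label{e:cent}
C_G(a)\leqslant A_i\times Q(i)\quad\text{whenever }1\neq a\in A_i.
\end{equation}
Indeed, suppose that $uh$ centralizes $a$, where $u\in Q$ and $h\in N$. Then $a=(a^u)^h$ lies in $A_{iu}^h\cap A_i$. By Lemma \ref{l:product}(iii), we have $iu=i$ and $h\in A_i$, which proves \eqref{e:cent}.

Now we determine the spectrum. Let $g\in G$ and put $y=g^{2^k}$, so that $y\in N$. If $y^n=1$, then the order of $g$ divides $2^kn$ and hence lies in $\omega$. If $y^n\neq1$, then Lemma \ref{l:product}(i) allows us to assume, after conjugating $g$, that $y\in A_i$ for some $i\neq *$. Say $i\in Q/Q_j$. Since $g$ centralizes $y$, it lies in $A_i\times Q(i)\simeq T_j\times\mathbb Z_{2^j}$ by \eqref{e:cent}. So its order divides $2^jm$ for some $m\in\omega_j$, and again lies in $\omega$. Thus $G$ is periodic and $\omega(G)\subseteq\omega$.

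Conversely, every member of $\omega$ has the form $2^jm$ with $0\leqslant j\leqslant k$ and $m\in\omega_j$. If $j\in J$, then it is the order of an element of $A_i\times Q(i)$ for $i\in Q/Q_j$. If $j\notin J$, then $m$ divides $n$, and $2^jm$ is the order of an element of $A_*\times Q$. Hence $\omega(G)=\omega$.

It remains to show that $G$ is almost simple with finite cyclic quotient by the socle. Put $S=N^n$. This is a normal subgroup of $G$, and it contains every $A_i$ with $i\neq*$ because $T_j^n=T_j$. So $S$ is nonabelian, and $G/S$ is a quotient of the finite cyclic group $A_*\times Q$. In particular, $S$ is finitely generated and therefore has a maximal normal subgroup $M$.

The subgroup $M$ has finitely many conjugates in $N$. Their intersection is normal in $N$ and does not contain $S$, so it is trivial by Lemma \ref{l:product}(iv). Thus $S$ is a subdirect product of finitely many copies of the simple group $S/M$. This simple group is nonabelian since $S$ is, and it follows that $S=S_1\times\dots\times S_l$ for some nonabelian simple groups $S_1,\dots,S_l$.

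Choose $i\in Q/Q_0$ and $1\neq a\in A_i$. As $Q(i)=1$, we have $C_G(a)\leqslant A_i$ by \eqref{e:cent}. We may assume that the component of $a$ in $S_1$ is nontrivial. This component commutes with $a$, so $A_i\cap S_1\neq1$, and the simplicity of $A_i$ gives $A_i\leqslant S_1$. Then $S_2\times\dots\times S_l$ centralizes $a$ and hence lies in $S_1$. Therefore $l=1$ and $S$ is simple. Finally, $C_G(S)\leqslant C_G(a)\leqslant S$, so $C_G(S)=Z(S)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:simple}]
Taking $c$ large, we may assume that $L$ is alternating or of Lie type and is not the Tits group. We first check that $\nu(L)\geqslant n_0$ when $c$ is large enough. Suppose that $\nu(L)<n_0$.

If $L=Alt_d$, then $2^j<d\leqslant2^j+n_0+2$ by Lemma \ref{l:alt}, so (iii) holds. Let $L$ be of Lie type in odd characteristic. By Lemma \ref{l:odd}, either $|L|$ is bounded or $L=L_2(q)$. In the latter case, let $q\equiv\varepsilon\pmod4$. The even members of $\omega(L)$ are the even divisors of $(q-\varepsilon)/2$, so $\nu(L)=(q-\varepsilon)_{2'}$ and (ii) holds.

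Let $L$ be of Lie type in characteristic $2$. If $L$ is exceptional, then either $L\in\mathcal E$ or $|L|$ is bounded by Lemma \ref{l:two}(ii). If $L$ is classical, we use the notation of Lemma \ref{l:two}(i). For $h=0$, we have $L\in\mathcal E$. For $h=1$, we have $q\leqslant n_0d$. For $h\geqslant2$, we have $q^{h/2}<2n_0$, which bounds both $q$ and $h$. In the last two cases (iii) holds. Every case contradicts the hypothesis, so $\nu(L)\geqslant n_0$.

By Theorem \ref{t:main}, it now suffices to show that $\omega(L)$ is not the set of divisors of a single number. If $L$ is of Lie type, this is true because $GK(L)$ has two nonadjacent vertices \cite[Lemma 2.1]{GV}. If $L=Alt_d$, choose a prime $p$ with $d/2<p\leqslant d$. An element of $L$ of order $e(L)p$ would move at least $p+e(L)+2$ points, and this number exceeds $d$ by Lemma \ref{l:alt}. So $e(L)$ and $p$ belong to $\omega(L)$ while their product does not.
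\end{proof}

To justify the count given after Theorem \ref{t:simple}, note that there are $O(\log x)$ alternating groups of order at most $x$, and $O(\log x)$ numbers $q\leqslant x$ of the form $2^am\pm1$ with $m\leqslant c$. The number of simple groups of Lie type of characteristic $2$, rank $r$ and order at most $x$ is $O(r^{-2}\log x)$, and summing over $r$ again gives $O(\log x)$.

\section{Spectra containing a large power of $2$}\label{s:even}

Coulon \cite{Cou} constructs partially periodic quotients of even exponent for groups acting on hyperbolic spaces. We need only the case of a free product $F$ of finitely many, and at least three, nontrivial finite groups acting on its Bass--Serre tree.

The edge stabilizers of this action are trivial. So the action is non-elementary and gentle in the sense of \cite{Cou}, it has no parabolic subgroups, its injectivity radius is at least $1$, and its acylindricity parameter is bounded independently of $F$. The elementary subgroups of $F$ are the finite, infinite cyclic and infinite dihedral ones. No nontrivial finite subgroup is normalized by an element of infinite order, so the dihedral germs of \cite{Cou} are just the finite $2$-subgroups. Accordingly, a \emph{dihedral pair} $(E,C)$ consists of a subgroup $E\leqslant F$ and a finite normal $2$-subgroup $C$ of $E$ such that $E/C$ embeds in a finite or infinite dihedral group.

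\begin{theoremA}[{\cite[Section 5]{Cou}}]
There is a power $n_1$ of $2$ with the following property. Let $n\geqslant n_1$ be a power of $2$, let $F$ be as above, and suppose that
\begin{itemize}
\item[\textup{(a)}] for every dihedral pair $(E,C)$, some homomorphism from $E$ to a finite direct power of the dihedral group of order $2n$ is injective on $C$;
\item[\textup{(b)}] if $g,h\in F$ and $\langle g,g^h,g^{h^2}\rangle$ is elementary, then $\langle g,h\rangle$ embeds in a finite or infinite dihedral group.
\end{itemize}
Then $F$ has an infinite quotient in which the free factors embed and every element either has order dividing $n$ or is conjugate to an element of a free factor.
\end{theoremA}

This statement is not displayed as such in \cite{Cou}. It is the outcome of iterating the inductive step of \cite[Section 5]{Cou} with the trivial model collection: (a) is the hypothesis of that step on the type of dihedral pairs, and (b) bounds the strong $\nu$-invariant by $2$. We need the hypotheses of the inductive step, and not those of the final theorem of \cite{Cou}, because the orders of the $2$-elements of $F$ will grow with $n$. We use this induction without reproving it.

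\begin{lemma}\label{l:cyclic}
Let $n$ be a power of $2$. If the free factors of $F$ are cyclic and the $2$-parts of their orders divide $n$, then $F$ satisfies conditions \textup{(a)} and \textup{(b)}.
\end{lemma}

\begin{proof}
Let $(E,C)$ be a dihedral pair. If $C=1$, the trivial homomorphism will do. Otherwise $C$ fixes a unique vertex of the tree. Then $E$ fixes this vertex too, so $E$ is finite cyclic. Its projection onto its Sylow $2$-subgroup is injective on $C$, and this subgroup embeds in $\mathbb Z_n$. This proves (a).

In (b) we may assume that $g\neq1$. If $\langle g,g^h\rangle$ is finite, then $g$ and $g^h$ have the same unique fixed vertex. Hence $h$ fixes it, and $\langle g,h\rangle$ is cyclic. If $\langle g,g^h\rangle$ is infinite, then this group and its conjugate $\langle g^h,g^{h^2}\rangle$ are infinite subgroups of one elementary group, so they have the same unique invariant line. This line is then invariant under $\langle g,h\rangle$, which acts on it faithfully because the edge stabilizers are trivial. Thus $\langle g,h\rangle$ embeds in the infinite dihedral group.
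\end{proof}

\begin{proof}[Proof of Theorem \ref{t:even}]
Take $n_1$ from Theorem A, where we may assume that $n_1\geqslant8$. Let $\omega$ be a finite closed set containing $n_1$, and let $n$ be the largest power of $2$ in $\omega$. Let $F$ be the free product of the groups $\mathbb Z_m$ with $1<m\in\omega$. It has at least three factors, and by Lemma \ref{l:cyclic}, it has an infinite quotient $G$ as in Theorem A. The factors embed in $G$, so $\omega\subseteq\omega(G)$. The order of any element of $G$ divides $n$ or the order of a factor, so $\omega(G)\subseteq\omega$.
\end{proof}

\begin{proof}[Proof of the Corollary]
(i) By Theorems \ref{t:simple} and \ref{t:even}, we need only consider the groups $L$ in items (i)--(iii) of Theorem \ref{t:simple} with $e(L)<n_1$. In item (ii), we have $e(L)=(q-\varepsilon)_2/2\geqslant(q-1)/(2c)$, so $q$ is bounded. For alternating groups and for classical groups in characteristic $2$, Lemmas \ref{l:two} and \ref{l:alt} show that $d$ is bounded. This leaves finitely many groups in item (iii) and groups of bounded rank in item (i).

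(ii) Apply Theorem \ref{t:even} with $m\geqslant n_1$.

(iii) Start with the closed set consisting of $1$, the vertices of the graph, and the products of pairs of adjacent vertices. If $2$ is an isolated vertex, add the divisors of $n_1$ and apply Theorem \ref{t:even}. If $2$ is not a vertex, add the divisors of $r^a$, where $r$ is any vertex and $r^a\geqslant n_0$. If $2$ has a neighbor $r$, add the divisors of $2r^a$, where $r^a\geqslant n_0$. In the last two cases apply Theorem \ref{t:main}. None of these additions changes the prime graph.
\end{proof}

\end{document}
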